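\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\sl Proof}: }{\hfill$\Box$\par\vspace{2mm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Oder}{\Omega^{\rm der}_q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
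\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}

\title{\bf The de Rham Cohomology of the Fuzzy Supersphere\\ and of Fuzzy Flag Supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The derivation-based calculus of Grosse and Reiter on the fuzzy supersphere has the cohomology of the 3-sphere. We extend it by a central 2-form and obtain, at every level $q$, the super-de Rham cohomology ring of the supersphere itself. The body map induces an isomorphism in cohomology, and the graded-commutative limit is quasi-isomorphic to the super-de Rham algebra. For $q\geq2$ no other covariant calculus with the same 1-forms has the correct Betti numbers. At large level we construct calculi with the correct cohomology ring, body map and limit on all fuzzy coadjoint orbits and all fuzzy projective flag supermanifolds.
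\end{abstract}

\section{Introduction}

Noncommutative geometry describes a space through an algebra, and a fuzzy manifold is a sequence of matrix algebras approximating an algebra of functions. A matrix algebra by itself has the $K$-theory and the cyclic cohomology of a point. If the topology of the manifold is to be visible at a finite level of the approximation, it has to be carried by additional structure, and the first candidate is a differential calculus.

The usual calculus on the fuzzy sphere \cite{Ma} is based on derivations, as in matrix geometry \cite{DKM}. For the fuzzy supersphere, which goes back to \cite{GKP}, such a calculus was built by Grosse and Reiter \cite{GR1}. Their final result states that a noncommutative body map identifies the cohomologies of the truncated supersphere and the truncated sphere, and that both are $\C$ in degrees $0$ and $3$ and zero otherwise. As they point out, this differs from the cohomology of the supersphere, which lies in degrees $0$ and $2$. They also leave the limit of their forms to later work. Using all graded derivations leads instead to the cohomology of a special linear Lie algebra \cite{GR2}. Among other approaches we mention the calculi defined by Dirac operators on the fuzzy 2-sphere \cite{CW} and 3-sphere \cite{FGR}, and the complex of length three used for gauge theory on the fuzzy supersphere \cite{Kl}. We know of no earlier calculus on the truncated sphere or supersphere that has been shown to have the classical cohomology.

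Our first aim is to remove this discrepancy without changing the 1-forms of \cite{GR1}. We use the largest calculus having these 1-forms. Such maximal calculi were studied by Dimakis and Madore \cite{DM} and Gratus \cite{Gr}, who described them through the quadratic relations among the generating matrices. The Casimir relation is one of these, and it contributes a central 2-form $u$, which the derivation-based calculus sets equal to zero. If $u$ is kept, the cohomology ring is $\C[u]/(u^2)$, and the body map lifts to a cochain map inducing an isomorphism. From level two on, this is the only covariant way to obtain the correct Betti numbers with the given 1-forms.

Our second aim is to go beyond spheres. Proposition \ref{main} treats every polarized complex supermanifold on which a semisimple group acts, transitively on the body. This includes all integral coadjoint orbits of compact semisimple groups and all projective flag supermanifolds, whose fuzzy versions are considered in \cite{MS}. At all large levels we obtain covariant calculi, with ranks independent of the level, whose cohomology ring is the classical one.

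The text is arranged in the following way. Chapter 2 identifies the cohomology of suitable maximal calculi with an Ext algebra. Chapter 3 constructs the calculus on the truncated supersphere, chapter 4 computes its cohomology and proves uniqueness, and chapter 5 lifts the body map. The graded-commutative limit of forms is the subject of chapter 6. In chapter 7 we pass to flag supermanifolds.

We work over $\C$. Algebras are associative and unital. Spaces, subspaces and ideals are $\Z_2$-graded unless stated otherwise, $\bar a$ is the parity of $a$, and $\Hom$ contains maps of both parities. A \emph{differential algebra} is bigraded by form degree and parity and has an even differential of degree one, with $d(\omega\omega')=(d\omega)\omega'+(-1)^p\omega\,d\omega'$ for $p$-forms $\omega$. It is a \emph{calculus} on $A$ if its degree zero part is $A$ and it is generated by $A$ and $dA$. A calculus is \emph{covariant} under a Lie superalgebra of graded derivations of $A$ if these extend to graded derivations commuting with $d$.

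\section{Maximal differential calculi on graded matrix algebras}

Calculi with a prescribed first-order part $d:A\to\Omega^1$ are called its \emph{prolongations}. Let $N$ be the kernel of the map from the universal 1-forms onto $\Omega^1$. The universal calculus modulo the ideal generated by $N$ and $dN$ is the \emph{maximal prolongation}, and every prolongation is a quotient of it. We will compute its cohomology by means of the Koszul resolution of an inhomogeneous quadratic algebra, a tool due to Priddy and Positselski \cite{Pr,PP}.

For a homomorphism $\pi:D\to A$, which we suppress in formulas, the normalized Hochschild cochains $C^p(D,A)=\Hom((D/\C)^{\ot p},A)$ form a differential algebra:
\begin{align}
(\omega\omega')(a_1,\dots,a_{p+p'})&=(-1)^{\bar\omega'(\bar a_1+\dots+\bar a_p)}\,
\omega(a_1,\dots,a_p)\,\omega'(a_{p+1},\dots,a_{p+p'}),\label{cup}\\
d\omega(a_0,\dots,a_p)&=(-1)^{\bar a_0\bar\omega}a_0\,\omega(a_1,\dots,a_p)
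+\sum_{j=1}^p(-1)^j\omega(\dots,a_{j-1}a_j,\dots)\nonumber\\
&\qquad+(-1)^{p+1}\omega(a_0,\dots,a_{p-1})\,a_p .\label{hoch}
\end{align}
Its cohomology is the Hochschild cohomology $HH(D,A)$. For $A=\End V$ this is the Yoneda algebra $\Ext_D(V,V)$.

A graded algebra $\cA=\C\oplus\cA_1\oplus\cA_2\oplus\cdots$ with finite-dimensional components is \emph{Koszul} if $\Tor^{\cA}_i(\C,\C)$ is concentrated in degree $i$ for each $i$. Put $W=\cA_1$, $R=\ker(W\ot W\to\cA_2)$ and
\begin{equation}\label{K}
K_0=\C,\qquad K_1=W,\qquad K_p=\bigcap_{j=0}^{p-2}W^{\ot j}\ot R\ot W^{\ot(p-2-j)} .
\end{equation}
We use the following standard facts \cite[Ch.~2]{PP}. A Koszul algebra is generated by $W$. Its Koszul complex $\cA\ot K_\bullet$, whose differential multiplies the first two tensor factors, resolves $\C$. Consequently $\sum_p\dim K_p\,t^p=1/h(-t)$, where $h$ is the Hilbert series of $\cA$.

\begin{definition}
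A Koszul pair $(D,E)$ consists of an algebra $D$ and a finite-dimensional generating subspace $E\ni1$ such that $\gr D=\bigoplus_nE^n/E^{n-1}$ is Koszul. Here $E^n$ is the span of $n$-fold products, $E^0=\C$ and $E^{-1}=0$.
\end{definition}
For such a pair we have $W=E/\C$ and $R=\ker(W\ot W\to D/E)$, and we set
\[
\Omega(E;A)=\bigoplus_{p\geq0}\Hom(K_p,A).
\]

\begin{proposition}\label{koszul}
Let $(D,E)$ be a Koszul pair and $\pi:D\to A$ a homomorphism.
\begin{enumerate}
\item[\rm(i)] Restriction of cochains makes $\Omega(E;A)$ a quotient differential algebra of $C(D,A)$, with the same cohomology.
\item[\rm(ii)] Let $A=\End V$ with $\dim V<\infty$. If $\pi$ is injective on $E$, then $\Omega(E;A)$ is a calculus on $A$. If $\pi$ is injective on $E^2$, it is the maximal prolongation of its first-order part.
\end{enumerate}
\end{proposition}
\begin{pf}
(i) Let $b$ be the differential of the normalized bar resolution $D\ot(D/\C)^{\ot p}\ot D$, and put $\mathsf P_p=D\ot K_p\ot D$. Take $y\in D\ot W^{\ot p}\ot D$ and project the $j$-th inner factor of $by$ to $D/E$. Only the term multiplying the inner factors $j$ and $j+1$ survives. Hence $by\in D\ot W^{\ot(p-1)}\ot D$ if and only if $y\in\mathsf P_p$. Since $b^2=0$, the same criterion applied to $by$ shows $b\mathsf P_p\subset\mathsf P_{p-1}$.

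Filter $\mathsf P_p$ by the subspaces $E^{n-p}\ot K_p\ot D$. The associated graded complex is the Koszul complex of $\gr D$ tensored with $D$. Thus $\mathsf P$ is a free bimodule resolution of $D$, and its inclusion into the bar resolution is a homotopy equivalence. Taking bimodule maps into $A$ shows that $d$ descends to $\Omega(E;A)$ and that restriction is a quasi-isomorphism. The product descends because $K_{p+p'}\subset K_p\ot K_{p'}$.

(ii) Every linear map $A\to A$ has the form $a\mapsto\sum_j(-1)^{\bar a\bar g_j}f_jag_j$. If it kills $1$, then $\sum f_jg_j=0$, and the map equals $\sum f_j\,dg_j$. When $E$ embeds into $A$ it follows that $\Omega^1(E;A)=A\,dA$. The 1-forms generate the higher forms because $K_p\subset W^{\ot p}$.

The same argument shows that $C(A,A)$ is a calculus. It has the dimensions $\dim A\,(\dim A-1)^p$ of the universal calculus and therefore coincides with it. The space $N$ consists of the 1-cochains vanishing on $W$, and dividing by the ideal which it generates leaves $\bigoplus_p\Hom(W^{\ot p},A)$. For $\omega\in N$ and $a,a'\in E$ we have $d\omega(a,a')=-\omega(aa')$. So the image of $dN$ consists of all maps vanishing on $\ker(W\ot W\to A/E)$. If $\pi$ is injective on $E^2$, this kernel is $R$. By (\ref{K}), the ideal generated by these maps is the annihilator of $K_\bullet$.
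\end{pf}

The construction is natural. In particular, the calculus is covariant under every Lie subsuperalgebra of $D$ whose adjoint action preserves $E$.

To produce Koszul pairs we need a variant of Backelin's theorem on Veronese subalgebras \cite{Ba}; see also \cite[Ch.~3]{PP}. For a graded left $\cA$-module $L$ which is bounded below, let
\[
\reg_{\cA}L=\sup\{j-i\mid \Tor_i^{\cA}(\C,L)_j\neq0\}.
\]

\begin{lemma}\label{veronese}
Let $\cA$ be Koszul, and let $\cA\to\cC$ be a homomorphism to a nonnegatively graded algebra with finite-dimensional components. If $k\geq\max(1,\reg_{\cA}\cC)$, then $\cB=\C\oplus\cC_k\oplus\cC_{2k}\oplus\cdots$, with $\cC_{nk}$ placed in degree $n$, is Koszul.
\end{lemma}
\begin{pf}
Call $L$ \emph{$n$-linear} if it lives in degrees $\geq n$ and $\reg L\leq n$. It is then generated by $L_n$. For an exact sequence $0\to L'\to L\to L''\to0$ one has
\[
\reg L\leq\max(\reg L',\reg L''),\qquad \reg L'\leq\max(\reg L,\reg L''+1).
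\]
As $\cA$ is Koszul, $\reg(L/L_{\geq n})\leq n-1$. Hence $L_{\geq n}$ is $n$-linear whenever $\reg L\leq n$.

Write $L^{(k)}=\bigoplus_nL_{nk}$. Let $L$ be $nk$-linear. The kernel $L'$ of $\cA\ot L_{nk}\to L$ is $(nk+1)$-linear, so $L'_{\geq(n+1)k}$ is $(n+1)k$-linear. The sequence
\[
0\to(L'_{\geq(n+1)k})^{(k)}\to\cA^{(k)}\ot L_{nk}\to L^{(k)}\to0
\]
is exact, and iteration shows that $L^{(k)}$ is $n$-linear over $\cA^{(k)}$. Applying this to $L=\C$ and $L=\cC_{\geq k}$, we find $\reg\C=0$ and $\reg\cB\leq1$ over $\cA^{(k)}$.

Now let $L$ be a $\cB$-module which is $n$-linear over $\cA^{(k)}$. By the inequalities above, the kernel of the surjection $\cB\ot L_n\to L$ is $(n+1)$-linear over $\cA^{(k)}$. Starting with $L=\C$, we obtain a free $\cB$-resolution of $\C$ whose $n$-th term is generated in degree $n$.
\end{pf}

\section{An extended differential calculus on the fuzzy supersphere}

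We now apply the preceding construction to the truncated supersphere and describe the result by generators and relations.

We use the conventions of \cite{GR1}. The Lie superalgebra $\fs=\osp$ has even generators $J_1,J_2,J_3$, spanning $\slt$, and odd generators $J_4,J_5$, with graded brackets
\[
[J_j,J_l]=i\varepsilon_{jlm}J_m,\qquad
[J_j,J_{\alpha'}]=\tfrac12(\sigma_j)_{\alpha\alpha'}J_\alpha,\qquad
[J_\alpha,J_{\alpha'}]=\tfrac12(i\sigma_2\sigma_j)_{\alpha\alpha'}J_j .
\]
The $\sigma_j$ are the Pauli matrices. In this chapter repeated indices $j,l,m\in\{1,2,3\}$, $\alpha,\alpha'\in\{4,5\}$ and $\nu\in\{1,\dots,5\}$ are summed. For $q\geq1$ the truncated supersphere $\cS_q$ is the endomorphism algebra of the irreducible module of superspin $q/2$ and dimension $2q+1$. The truncated sphere $\hat\cS_q$ is the endomorphism algebra of the $\slt$-module of spin $q/2$. Objects belonging to it carry a hat.

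The calculus $\Oder$ of \cite{GR1} is the Chevalley--Eilenberg algebra of $\fs$ with values in $\cS_q$. It is generated by $\cS_q$ and the basis $\lambda^\nu$ dual to $J_\nu$. We need the following results from \cite[Propositions 2, 7 and 8]{GR1}.
\begin{enumerate}
\item[(a)] $\cS_q$ contains each superspin $s=0,\frac12,1,\dots,q$, of dimension $4s+1$, exactly once. The highest weight vector is a polynomial in the $J_\nu$, of degree $s$ for integral $s$ and of degree $s+\frac32$ otherwise.
\item[(b)] The body map $\beta:\Oder\to\hat\Omega^{\rm der}_q$ is an even, surjective, $\slt$-linear cochain map. On scalar-valued forms it is the algebra homomorphism $\lambda^j\mapsto\hat\lambda^j$, $\lambda^\alpha\mapsto0$.
\item[(c)] The cohomologies of $\Oder$ and $\hat\Omega^{\rm der}_q$ are $\C$ in degrees $0,3$ and zero otherwise.
\end{enumerate}

The invariant tensor $Q=J_j\ot J_j+J_4\ot J_5-J_5\ot J_4$ defines the Casimir element $C\in U(\fs)$, whose value in $\cS_q$ is $c_q=q(q+1)/4$. Put
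\[
D=U(\fs)/(C-c_q),\qquad E=\C\oplus\fs .
\]
The image of $Q$ in the graded-symmetric algebra $S(\fs)$ is not a zero divisor. Hence $\gr D=S(\fs)/(Q)$, with Hilbert series $(1+t)^3/(1-t)^2$ and regularity one over the Koszul algebra $S(\fs)$. By lemma \ref{veronese}, $(D,E)$ is a Koszul pair, and we define
\[
\Omega_q=\Omega(E;\cS_q).
\]
For $1\leq n\leq q$, fact (a) shows that the image of $E^n$ in $\cS_q$ contains all superspins $s\leq n$ other than $n-\frac12$. Their total dimension is $4n^2+2=\dim E^n$. Therefore
\begin{equation}\label{inj}
D\to\cS_q\ \text{ is injective on }E^n\text{ for }n\leq q .
\end{equation}
This homomorphism is also surjective, again by (a).

The space $R$ is the direct sum of $\C Q$ and the graded-antisymmetric tensors. Let $u$ be the scalar-valued invariant 2-form which vanishes on the latter and satisfies $u(Q)=1$.

\begin{proposition}\label{extension}
For every $q\geq1$, $\Omega_q$ is an $\osp$-covariant prolongation of the first-order part of $\Oder$. It is the maximal one for $q\geq2$. The form $u$ is central and closed, and there is an exact sequence of complexes
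\begin{equation}\label{gysin}
0\longrightarrow\Omega_q^{\bullet-2}\xrightarrow{\ u\ }\Omega_q^\bullet\longrightarrow\Omega_q^{{\rm der},\bullet}\longrightarrow0 .
\end{equation}
\end{proposition}
\begin{pf}
By proposition \ref{koszul} and (\ref{inj}), $\Omega_q$ is a covariant calculus, and it is maximal for $q\geq2$. It is the graded tensor product of $\cS_q$ and the algebra $B=\bigoplus_pK_p^*$ of scalar-valued forms. The latter is generated by the $\lambda^\nu$, with the annihilator of $R$ as its space of relations. By (\ref{cup}) these relations are
\begin{equation}\label{cliff}
\lambda^j\lambda^l+\lambda^l\lambda^j=2\delta^{jl}u,\qquad
\lambda^j\lambda^\alpha+\lambda^\alpha\lambda^j=0,\qquad
\lambda^5\lambda^4-\lambda^4\lambda^5=2u .
\end{equation}
So $u=(\lambda^1)^2$ is central, and $B$ is spanned by the monomials
\begin{equation}\label{mono}
u^n(\lambda^1)^{n_1}\cdots(\lambda^5)^{n_5},\qquad n_1,n_2,n_3\in\{0,1\},\quad n,n_4,n_5\geq0 .
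\end{equation}
Their generating function is $(1+t)^2/(1-t)^3$. This equals $\sum\dim K_p\,t^p$, so they form a basis. In particular, multiplication by $u$ is injective.

Put $\Lambda=J_\nu\lambda^\nu$ and
\[
s_1=\tfrac14\big((\lambda^4)^2-(\lambda^5)^2\big),\quad
s_2=\tfrac i4\big((\lambda^4)^2+(\lambda^5)^2\big),\quad
s_3=-\tfrac14(\lambda^4\lambda^5+\lambda^5\lambda^4).
\]
Formula (\ref{hoch}) gives $d\omega=\Lambda\omega-(-1)^p\omega\Lambda+d_0\omega$. Here $d_0$ is the derivation which kills $\cS_q$ and sends $\lambda^\nu$ to the composite of the multiplication $R\to E$ with $-\lambda^\nu$. Explicitly,
\begin{equation}\label{d0}
d_0\lambda^j=-\tfrac i2\varepsilon_{jlm}\lambda^l\lambda^m+s_j,\qquad
d_0\lambda^\alpha=-\tfrac12(\sigma_j)_{\alpha\alpha'}\lambda^j\lambda^{\alpha'} .
\end{equation}
Since $d_0\lambda^1$ commutes with $\lambda^1$, we have $du=0$. Modulo $u$, the relations (\ref{cliff}) define the graded exterior algebra of $\fs^*$, and $d$ becomes the Chevalley--Eilenberg differential. This proves (\ref{gysin}).
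\end{pf}

Omitting the odd generators, and replacing $c_q$ by $q(q+2)/4$, gives a calculus $\hat\Omega_q$ on $\hat\cS_q$ with the same properties. Here (\ref{inj}) holds because $E^n$ has dimension $(n+1)^2$ and its image contains the spins $0,\dots,n$.

The cohomology will be determined by the 3-form
\[
\Theta=u\Lambda+\gamma,\qquad
\gamma=-\tfrac i2\lambda^1\lambda^2\lambda^3+\tfrac12\lambda^js_j ,
\]
and by its analogue $\hat\Theta$, in which the $s_j$ are absent. Both are $\slt$-invariant, since $\lambda^j$ and $s_j$ transform as vectors. They are homogenized versions of the cubic Dirac operator of Kostant \cite{Ko2} and Alekseev--Meinrenken \cite{AM}; see \cite{KC,Pg} for Lie superalgebras. The next lemma rests on the known formula for its square, which we verify in our normalization.

\begin{lemma}\label{dirac}
One has $d\Theta=\frac18(2q+1)^2u^2$ and $d\hat\Theta=\frac12(q+1)^2\hat u^2$.
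\end{lemma}
\begin{pf}
The last relation in (\ref{cliff}) gives, with ordinary commutators,
\[
[s_j,\lambda^\alpha]=-u(\sigma_j)_{\alpha\alpha'}\lambda^{\alpha'},\qquad
[s_j,s_l]=2iu\,\varepsilon_{jlm}s_m,\qquad s_js_j=-\tfrac34u^2 .
\]
The first of these, together with (\ref{cliff}) and (\ref{d0}), yields $\gamma\lambda^\nu+\lambda^\nu\gamma=u\,d_0\lambda^\nu$. As $\gamma$ commutes with $\cS_q$, it follows that $u\,d\omega=\Theta\omega-(-1)^p\omega\Theta$ for all $p$-forms. With $T=\frac12\varepsilon_{jlm}\lambda^j\lambda^ls_m$ we compute
\[
\gamma^2=\tfrac14u^3-\tfrac i2uT+\tfrac14(u\,s_js_j+2iuT)=\tfrac1{16}u^3 .
\]
The 2-form $\Lambda^2+d_0\Lambda$ vanishes on graded-antisymmetric tensors and takes the value $c_q$ on $Q$, so it equals $c_qu$. Consequently
\[
u\,d\Theta=2\Theta^2=2u^2(\Lambda^2+d_0\Lambda)+2\gamma^2=2\big(c_q+\tfrac1{16}\big)u^3 ,
\]
and we may cancel $u$. On the sphere $\hat\gamma^2=\frac14\hat u^3$, and the coefficient is $2\big(\frac{q(q+2)}4+\frac14\big)$.
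\end{pf}

\section{Cohomological considerations}

By Kostant's theorem \cite{Ko1}, a supermanifold and its body have the same de Rham cohomology. For the supersphere this is the algebra with one generator of degree two and square zero. We recover it at every level.

\begin{proposition}\label{cohom}
For every $q\geq1$,
\[
H(\Omega_q)=\C[u]/(u^2),\qquad H(\hat\Omega_q)=\C[\hat u]/(\hat u^2).
\]
\end{proposition}
\begin{pf}
Write $H^p=H^p(\Omega_q)$. The sequence (\ref{gysin}) gives the long exact sequence
\[
\cdots\to H^{p-1}(\Oder)\to H^{p-2}\xrightarrow{\ u\ }H^p\to H^p(\Oder)\to H^{p-1}\to\cdots .
\]
From (c) we get $H^0=\C$, $H^1=0$ and $H^2=\C[u]$ with $[u]\neq0$, where the bracket now denotes the class of $u$. We also get the exact sequence
\[
0\to H^3\to H^3(\Oder)\to H^2\to H^4\to0 .
\]
By lemma \ref{dirac} the image of $\Theta$ in $\Oder$ is closed, and the connecting map sends its class to $\frac18(2q+1)^2[u]$. This map between one-dimensional spaces is therefore bijective, so $H^3=H^4=0$. For $p\geq5$ the map $H^{p-2}\to H^p$ is onto, and all remaining groups vanish. The proof for $\hat\Omega_q$ is identical.
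\end{pf}

The generator has the expected meaning. The fuzzy symplectic form $\varpi=-d_0\Lambda$ assigns $[J,J']$ to the graded-antisymmetric tensor formed from $J,J'\in\fs$. It satisfies $d\Lambda=\varpi+2c_qu$. Thus it generates $H^2(\Omega_q)$, and it becomes exact when $u$ is set equal to zero.

Our calculus has forms of every degree, even on the truncated sphere. This cannot be avoided, and there is in fact no freedom left once the 1-forms are fixed.

\begin{proposition}\label{unique}
{\rm(i)} If a calculus on $\End V$, $\dim V<\infty$, vanishes in all large degrees, then the Euler characteristic of its cohomology is divisible by $(\dim V)^2$.

{\rm(ii)} For $q\geq2$, $\Omega_q$ is the only $\slt$-covariant prolongation of the first-order part of $\Oder$ with the Betti numbers of the 2-sphere. The corresponding statement holds for $\hat\Omega_q$.
\end{proposition}
\begin{pf}
(i) The forms of each degree make up a finite-dimensional $\End V$-bimodule, whose dimension is a multiple of $(\dim V)^2$.

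(ii) By maximality, any other covariant prolongation is a proper quotient of $\Omega_q$. Since $\cS_q$ is a full graded matrix algebra, this quotient has the form $\cS_q\ot B/I$, with a nonzero bigraded $\slt$-stable ideal $I\subset B$.

We claim that $I$ contains a power of $u$. Consider the operations $\omega\mapsto\lambda^\nu\omega-(-1)^{p+\bar\lambda^\nu\bar\omega}\omega\lambda^\nu$ on $p$-forms, which preserve $I$. By (\ref{cliff}) they act on the monomials (\ref{mono}) as $\pm2u$ times the five partial derivatives. Take a nonzero bihomogeneous element of $I$, and a monomial in it for which $n_1+\dots+n_5$ is maximal. Differentiating according to its exponents kills all other monomials and leaves a nonzero multiple of a power of $u$.

Thus the $u$-adic filtration of $B/I$ is finite. Its quotients are finitely generated graded $\slt$-equivariant modules over the polynomial ring $\Sigma=\C[\lambda^4,\lambda^5]\subset B/uB$. For a graded $\slt$-module $M$ in which each irreducible module occurs only finitely often, put $\chi(M)=\sum_p(-1)^p[M^p]$. Such formal sums form a module over the representation ring of $\slt$. The rule $[\Sigma^1][\Sigma^p]=[\Sigma^{p+1}]+[\Sigma^{p-1}]$ gives
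\[
(2+[\Sigma^1])\,\chi(\Sigma)=1 .
\]
By Hilbert's syzygy theorem, the filtration quotients have finite equivariant resolutions by finitely generated free $\Sigma$-modules. Hence $x=(2+[\Sigma^1])\chi(B/I)$ is a finite sum, with an integral virtual dimension.

Suppose that the cohomology is $\C$ in degrees $0,2$ and zero otherwise. Taking Euler characteristics in each isotypic component gives $[\cS_q]\chi(B/I)=2$, so $[\cS_q]\,x=2(2+[\Sigma^1])$. Comparing dimensions yields $(2q+1)^2\dim x=8$, which is impossible. On the sphere, $B/I$ is finite-dimensional, and (i) applies.
\end{pf}

\section{The noncommutative body map}

The body map of Grosse and Reiter is not multiplicative, so its extension to the larger calculi is not automatic. The two constants in lemma \ref{dirac} show how $u$ has to be rescaled.

\begin{proposition}\label{body}
For every $q\geq1$ the body map $\beta$ lifts to an even, surjective, $\slt$-linear cochain map $\tilde\beta:\Omega_q\to\hat\Omega_q$ with
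\begin{equation}\label{ulin}
\tilde\beta(u\omega)=\frac{2q+2}{2q+1}\,\hat u\,\tilde\beta(\omega).
\end{equation}
Every such lift induces an isomorphism of cohomology algebras.
\end{proposition}
\begin{pf}
Choose a bigraded $\slt$-stable complement to the closed forms in $\Oder$, and lift it isomorphically to a bigraded $\slt$-submodule $Z\subset\Omega_q$. We saw in the proof of proposition \ref{cohom} that the images of $1$ and $\Theta$ represent a basis of $H(\Oder)$. Hence
\[
\C1\oplus\C\Theta\oplus Z\oplus dZ
\]
maps bijectively onto $\Omega_q/u\Omega_q$. By (\ref{gysin}) it generates $\Omega_q$ freely over the polynomial ring in $u$.

On $Z$ choose $\tilde\beta$ to be an $\slt$-linear lift of $\beta$ preserving both degrees. Set $\tilde\beta(dz)=d\tilde\beta(z)$ for $z\in Z$, $\tilde\beta(1)=1$ and $\tilde\beta(\Theta)=\hat\Theta$, and extend by (\ref{ulin}). By (b) this is a lift of $\beta$. The cochain property remains to be checked only on $\Theta$, where
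\[
\tilde\beta(d\Theta)=\frac{(2q+1)^2}8\Big(\frac{2q+2}{2q+1}\Big)^2\hat u^2=d\hat\Theta .
\]
Surjectivity follows from that of $\beta$ and (\ref{ulin}), by induction on the degree. Any such lift sends $1$ to $1$ and $u$ to a nonzero multiple of $\hat u$, so the last assertion follows from proposition \ref{cohom}.
\end{pf}

\section{The graded-commutative limit of superforms}

Commutators with the normalized coordinates are of the order of a small parameter $\hbar$, so the exterior derivative has to be divided by $\hbar$. We therefore consider those families of forms for which both $\omega$ and $\hbar^{-1}d\omega$ have a limit. Algebraically this is the d\'ecalage construction of \cite{BO}. For a $\C[\hbar]$-module $\mathbf M$ we write $M(\tau)=\mathbf M/(\hbar-\tau)\mathbf M$ for its fibre at $\tau\in\C$.

\begin{definition}\label{family}
A Koszul family is a $\C[\hbar]$-algebra $\mathbf D$ with a generating submodule $\mathbf E\ni1$, such that all $\mathbf E^n/\mathbf E^{n-1}$ are free of finite rank and all fibres $(D(\tau),E(\tau))$ are Koszul pairs. It quantizes a smooth affine supermanifold $Y$ if $D(0)=\cO(Y)$ and the Poisson bracket $\hbar^{-1}[\cdot,\cdot]\bmod\hbar$ is nondegenerate.

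Calculi on graded matrix algebras $A_q$ tend to $Y$ if they are of the form $\Omega(E(\hbar_q);A_q)$ for such a family, where $0\neq\hbar_q\to0$ and the homomorphisms $D(\hbar_q)\to A_q$ are surjective and, for each $n$, injective on $E(\hbar_q)^n$ for large $q$.
\end{definition}

In a Koszul family the Hilbert series of $\gr D(\tau)$, and hence $\dim K_p(\tau)$, is independent of $\tau$. The module $\mathbf K_p$ defined by (\ref{K}) is therefore the kernel of a matrix of constant rank. So it is a direct summand with fibres $K_p(\tau)$. The construction of chapter 2 gives a differential algebra $\mathbf C=\bigoplus_p\Hom_{\C[\hbar]}(\mathbf K_p,\mathbf D)$, free over $\C[\hbar]$, with fibres $\Omega(E(\tau);D(\tau))$. The algebra of \emph{convergent forms} is
\[
\mathbf F=\{\omega\in\mathbf C\mid d\omega\in\hbar\mathbf C\},\qquad\text{with differential}\quad d_\hbar=\hbar^{-1}d .
\]
Evaluation at $\hbar_q$ is a homomorphism from $\mathbf F$ to the $q$-th calculus, equipped with the differential $\hbar_q^{-1}d$. It is onto because $\mathbf F\supset\hbar\mathbf C$. An element of $\mathbf F$ is determined by its evaluations for large $q$. Thus $\mathbf F$ is an algebra of sequences of fuzzy forms, and $\mathbf F/\hbar\mathbf F$ is the algebra of their limits.

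\begin{proposition}\label{limit}
For a Koszul family quantizing $Y$ there is a surjective homomorphism of differential algebras from $\mathbf F/\hbar\mathbf F$ to the algebraic super-de Rham algebra $\Omega(Y)$. It is the identity in degree zero and induces an isomorphism in cohomology.
\end{proposition}
\begin{pf}
Reduce $\omega\in\mathbf F$ modulo $\hbar\mathbf C$ and take its cohomology class. By proposition \ref{koszul} this defines a surjective algebra homomorphism
\[
\sigma:\mathbf F\to H(\mathbf C/\hbar\mathbf C)=HH(\cO(Y),\cO(Y)),\qquad\ker\sigma=\hbar\mathbf C+d\mathbf C .
\]
Since $d_\hbar(\hbar\omega+d\omega')=d\omega$, the kernel is stable under $d_\hbar$, and the target inherits a differential.

By the Hochschild--Kostant--Rosenberg theorem \cite{HKR}, the target is the graded exterior algebra of the $\cO(Y)$-module of graded derivations. (The graded version follows locally from the even one and the Koszul resolution of a Grassmann algebra.) We have $\mathbf F^0=\mathbf D$, and the induced differential sends a function to its Hamiltonian derivation. As the bracket is nondegenerate, this identifies $\Omega^1(Y)$ with the module of derivations, and hence $\Omega(Y)$ with the target of $\sigma$. The two differentials agree on the generators $f$ and $df$, so they coincide.

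It remains to see that $\ker\sigma/\hbar\mathbf F$ is acyclic. If $\hbar\omega+d\omega'$ represents a cocycle there, then $d\omega\in\hbar\mathbf F$, so $\omega\in\mathbf F$. The cocycle is then represented by $d\omega'=d_\hbar(\hbar\omega')$, and $\hbar\omega'\in\ker\sigma$.
\end{pf}

This applies to the supersphere of radius $\rho$. Let $\mathbf D$ have generators $X_\nu$, whose graded commutators are $\hbar$ times the brackets of $\fs$, and the further relation
\[
X_1^2+X_2^2+X_3^2+X_4X_5-X_5X_4=\rho^2 .
\]
Let $\mathbf E$ be spanned by $1$ and the $X_\nu$. As in chapter 3, $\gr\mathbf D=(S(\fs)/(Q))[\hbar]$, so this is a Koszul family. The fibre $D(0)$ is the algebra of polynomial functions on the supersphere. By $SL(2)$-invariance it suffices to check nondegeneracy at the point $(0,0,\rho)$ of the complexified body. There the nonzero brackets of the local coordinates are $\{X_1,X_2\}=i\rho$ and $\{X_4,X_5\}=-\rho/2$. Finally take $\hbar_q=2\rho/\sqrt{q(q+1)}$ and $X_\nu\mapsto\hbar_qJ_\nu$, which are the fuzzy coordinates of \cite{GR1}. By (\ref{inj}), \emph{the calculi $\Omega_q$ tend to the complexified supersphere}. In the same way the $\hat\Omega_q$ tend to the complexified sphere.

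\section{Fuzzy flag supermanifolds}

For a general flag manifold the relations among the generators of the symmetry algebra are no longer quadratic. We compensate for this by admitting commutators with all differential operators up to a fixed order.

Let $X$ be a smooth complex algebraic supermanifold with body $X_0$. Thus, locally in the Zariski topology, $\cO_X=\cO_{X_0}\ot\Xi$ with a Grassmann algebra $\Xi$. Let $\cJ$ be the ideal generated by the odd functions, $\cT$ the tangent sheaf, and $\cL$ a line bundle of rank $(1|0)$ for which $\cL_0=\cL/\cJ\cL$ is ample. We say that $(X,\cL)$ is \emph{of flag type} if a connected semisimple group $G$ acts on this pair and $X_0=G/P$ for a proper parabolic subgroup $P$. No transitivity is required in the odd directions, and $X$ need not be split. The associated fuzzy supermanifold is the sequence
\[
A_q=\End V_q,\qquad V_q=\Gamma(X,\cL^q).
\]
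For $X=X_0$ these are the fuzzy coadjoint orbits, and for $X=\mathbb P^{1|1}$, $\cL=\cO(1)$ one recovers $\cS_q$.

Let $\cD_q$ be the sheaf of differential operators on $\cL^q$, filtered by order, and put $D_q=\Gamma(\cD_q)$. The same objects on the body are denoted by $\cD^0_q$, $D^0_q$, $V_q^0$, $A_q^0$. The \emph{first-order calculus of order $k$} is
\begin{equation}\label{first}
d:A_q\to\Hom(E_{k,q}/\C,A_q),\qquad df(a)=(-1)^{\bar a\bar f}[a,f],\qquad E_{k,q}=\Gamma(\cD_q^{\leq k}).
\end{equation}

To obtain bounds uniform in $q$ we put the $\cD_q$ into a family. On an open set trivializing $\cL$, let $\cD_\hbar\subset\cD_X[\hbar]$ be the $\C[\hbar]$-algebra generated by the functions and the operators $\hbar\xi$, $\xi\in\cT$. Glue these sheaves by $\hbar\xi\mapsto\hbar\xi+g^{-1}\xi(g)$, where $g$ is the transition function of $\cL$. The order filtration has associated graded algebra $S(\cT)[\hbar]$, and the fibre at $1/q$ is $\cD_q$.

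The fibre at $0$ is the sheaf of functions on the twisted cotangent bundle $Y\to X$. Locally $Y$ is $T^*X$ with its nondegenerate Poisson bracket. Since $\cL_0$ is ample, the body of $Y$ is the complex semisimple coadjoint orbit through the weight of $\cL_0$. This orbit is affine, hence so is $Y$. We put $\mathbf D=\Gamma(\cD_\hbar)$ and $\mathbf E_n=\Gamma(\cD_\hbar^{\leq n})$.

\begin{lemma}\label{uniform}
There is a $k_0$ such that $(\mathbf D,\mathbf E_k)$ is a Koszul family quantizing $Y$ for every $k\geq k_0$. For all sufficiently large $q$ one has $E_n(1/q)=E_{n,q}$, simultaneously for all $n$.
\end{lemma}
\begin{pf}
Let $\fg$ be the Lie algebra of $G$. Let $\mathbf U$ be the graded $\C[\hbar]$-algebra generated in degree one by $\fg$ and a central element $z$, with relations $xy-yx=\hbar z[x,y]$. By the Poincar\'e--Birkhoff--Witt theorem it is Noetherian and free over $\C[\hbar]$, and its fibres are Koszul of global dimension $\dim\fg+1$. An element $x\in\fg$ acts on $\cL^q$ locally as $\xi_x+qa_x$, and the expressions $\hbar\xi_x+a_x$ define an element of $\mathbf E_1$. With $z$ acting through the inclusions of the filtration, we obtain graded $\mathbf U$-modules
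\[
\mathbf M^i=\bigoplus_{n\geq0}H^i(X,\cD_\hbar^{\leq n}).
\]

These modules are finitely generated. Indeed, the powers of the ideal generated by the odd elements give a finite filtration of $S(\cT)$. Its quotients are of the form $S(\cT_{X_0})\ot\cE$ with vector bundles $\cE$ on $X_0$. Since $\fg$ spans $\cT_{X_0}$, they are coherent on $X_0\times\fg^*$. By Serre's finiteness theorem $H^i(X,S(\cT))$ is finite over $S(\fg)$. The long exact sequence embeds $\mathbf M^i/z\mathbf M^i$ into $H^i(X,S(\cT))[\hbar]$, and the graded Nakayama lemma gives finite generation.

The case $i=0$ of this embedding also shows that $\mathbf E_n/\mathbf E_{n-1}$ is free of finite rank over $\C[\hbar]$. The same holds for $\mathbf E_0/\C[\hbar]=(\Gamma(\cO_X)/\C)[\hbar]$. Resolve $\mathbf M^0$ by finitely generated graded free $\mathbf U$-modules. All terms are free over $\C[\hbar]$, so every fibre of the resolution is exact. The degrees of the generators in its first $\dim\fg+2$ terms therefore give a bound $k_0\geq1$ for $\reg_{U(\tau)}M^0(\tau)$ which is independent of $\tau$.

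For $k\geq k_0$, lemma \ref{veronese} shows that $\cB=\C\oplus\bigoplus_{n\geq1}E_{nk}(\tau)$ is Koszul. In particular $E_{nk}(\tau)=E_k(\tau)^n$ for all $\tau$ and $n\geq1$, whence $\mathbf E_{nk}=\mathbf E_k^n$ by Nakayama's lemma. The associated graded algebra of the pair $(D(\tau),E_k(\tau))$ is the quotient of $\cB$ by the central non-zero-divisor $z^k$ of degree one. It has regularity zero over $\cB$ and is Koszul by lemma \ref{veronese}. So we have a Koszul family.

It remains to identify its fibres. The map from $E_n(\tau)$ to the sections of the fibre of $\cD_\hbar^{\leq n}$ is injective, and its cokernel is the kernel of $\hbar-\tau$ on $\mathbf M^1_n$. The $\C[\hbar]$-torsion of $\mathbf M^1$ is a finitely generated $\mathbf U$-module, so one nonzero polynomial in $\hbar$ kills it. This proves the assertion for $\tau=1/q$ with $q$ large. For $\tau=0$, affineness of $Y$ implies that $\hbar$ acts surjectively on the Noetherian module $H^1(X,\cD_\hbar)=\mathbf M^1/(z-1)\mathbf M^1$. It therefore acts injectively, and $D(0)=\cO(Y)$.
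\end{pf}

\begin{lemma}\label{jets}
There is a $q_1$ such that $E_{n,q}\to A_q$ is injective whenever $n\geq1$ and $q\geq nq_1$.
\end{lemma}
\begin{pf}
Fix a point of $X_0$. Serre's vanishing theorem holds on $X$, as one sees by filtering with the powers of $\cJ$. Hence $V_q$ maps onto the 1-jets at this point for all $q\geq q_1$. Products of $n$ sections show that $V_q$ maps onto the $n$-jets for $q\geq nq_1$. The jets of global sections then generate the sheaf of $n$-jets near the point. An operator of order $\leq n$ is an $\cO_X$-linear map on this sheaf. If it kills $V_q$, it vanishes near the point, and hence everywhere, because $\cD_q^{\leq n}$ is locally free and $X_0$ is irreducible.
\end{pf}

We now use the theorem of Beilinson and Bernstein \cite{BB}: \emph{for $q\geq0$, a quasi-coherent $\cD_q^0$-module has no higher cohomology, and it has a nonzero global section unless it is zero.} The statement for $G/P$ follows from that for the full flag manifold by pulling back. Thus $\Gamma$ is an equivalence onto the category of $D_q^0$-modules. It follows that $V_q^0$ is simple and that, as graded algebras,
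\begin{equation}\label{ext}
\Ext_{D_q^0}(V_q^0,V_q^0)\cong\Ext_{\cD_{X_0}}(\cO_{X_0},\cO_{X_0})\cong H^\bullet(X_0,\C).
\end{equation}
The second isomorphism is the standard description of de Rham cohomology by $\cD$-modules \cite{HTT}. The next lemma transfers (\ref{ext}) to $X$. The equivalence of sheaf categories with which its proof begins is due to Penkov \cite{Pe}.

\begin{lemma}\label{morita}
For all sufficiently large $q$ there is an even $G$-invariant idempotent $e\in D_q$ with the following properties. One has $eD_qe\cong D_q^0$, restriction to the body identifies $eV_q$ with $V_q^0$, and $M\mapsto eM$ is an equivalence from $D_q$-modules to $D_q^0$-modules, graded or not.
\end{lemma}
\begin{pf}
The operators preserving $\cJ\cL^q$, taken modulo $\cJ\cD_q$, form the sheaf $\cD_q^0$. Hence $\cM_0=\cM/\cJ\cM$ is a $\cD_q^0$-module for every quasi-coherent $\cD_q$-module $\cM$. Locally $\cD_q=\cD_q^0\ot\End\Xi$ and $\cM=\cM_0\ot\Xi$. It follows that $\cM\mapsto\cM_0$ is an equivalence, and that multiplication gives
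\[
(\cJ^j/\cJ^{j+1})\ot\cM_0\cong\cJ^j\cM/\cJ^{j+1}\cM .
\]

Let $\cE$ be one of the finitely many nonzero bundles $\cJ^j/\cJ^{j+1}$, and let $m=\dim X_0$. Choose an exact sequence of vector bundles
\[
0\to\cE'\to\cE_{m-1}\to\dots\to\cE_0\to\cE\to0,
\]
in which each $\cE_l$ is a sum of copies of some $\cL_0^{-n_l}$. It remains exact after tensoring with $\cM_0$. If $q\geq n_l$, then $\cE_l\ot\cM_0$ is a $\cD^0_{q-n_l}$-module without higher cohomology. For all $q$ above a bound independent of $\cM$, we thus get $H^i(\cE\ot\cM_0)\cong H^{i+m}(\cE'\ot\cM_0)=0$ for $i>0$.

Consequently $\cM$ and $\cJ\cM$ have no higher cohomology. So $\Gamma$ is exact, and $\Gamma(\cM)$ maps onto $\Gamma(\cM_0)$, which is nonzero if $\cM\neq0$. As $\Gamma$ commutes with direct sums, $\cD_q$ is a compact projective generator, and $\Gamma$ is an equivalence onto $D_q$-modules.

Composing the three equivalences gives an equivalence $\Phi$ from $D_q$-modules to $D_q^0$-modules. It satisfies $\Phi(V_q)=V_q^0$ and $\Phi(D_q)=D_q/I$, where $I$ is the right ideal $\Gamma(\cJ\cD_q)$. By Morita's theorem, $\Phi(M)=M/IM$, and $D_q/I$ is a projective right module with endomorphism algebra $D_q^0$. A splitting of $D_q\to D_q/I$ amounts to an element $e$ with $1-e\in I$ and $eI=0$, and such an element is idempotent. These elements form an affine space stable under $G$ and parity, so averaging gives an even invariant one. Then $D_q/I\cong eD_q$, and all assertions follow.
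\end{pf}

The idempotent defines a surjective, unital, $G$-equivariant \emph{body map}
\[
\beta:A_q\to A_q^0=\End(eV_q),\qquad\beta(f)=efe ,
\]
which is of the same kind as the block projection used in \cite{GR2}. We can now state the general result.

\begin{proposition}\label{main}
Let $(X,\cL)$ be of flag type. There are constants $k_0$ and $r$ such that, for all $k\geq k_0$ and $q\geq rk$, the maximal prolongation $\Omega_{(k)}(A_q)$ of {\rm(\ref{first})} has the following properties.
\begin{enumerate}
\item[\rm(i)] It is covariant under all infinitesimal automorphisms of $(X,\cL)$, even and odd. Its $p$-forms are a graded-free $A_q$-module whose rank is finite and independent of $q$.
\item[\rm(ii)] Its cohomology algebra is $H^\bullet(X_0,\C)$, the super-de Rham cohomology of $X$.
\item[\rm(iii)] The body map extends to a $G$-equivariant cochain map $\Omega_{(k)}(A_q)\to\Omega_{(k)}(A_q^0)$ which induces an isomorphism of cohomology algebras.
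\item[\rm(iv)] For fixed $k$ these calculi tend to $Y$. In particular, the algebra of their limits maps quasi-isomorphically onto $\Omega(Y)$.
\end{enumerate}
If $X=X_0$, one can take $k_0=\dim X$ and $r=2$.
\end{proposition}
\begin{pf}
Choose $k_0$ and $r\geq2q_1$ so that lemmas \ref{uniform}--\ref{morita} apply to both $X$ and $X_0$ for $k\geq k_0$ and $q\geq r$. Then $(D_q,E_{k,q})$ is a Koszul pair, and $E_{k,q}^2=E_{2k,q}$ embeds into $A_q$. Proposition \ref{koszul} gives $\Omega_{(k)}(A_q)=\Omega(E_{k,q};A_q)$.

Infinitesimal automorphisms act on $\cL^q$ by first-order operators, and graded commutators with these preserve $E_{k,q}$. The ranks are those of the modules $\mathbf K_p$. This proves (i). By proposition \ref{koszul} the cohomology algebra is $\Ext_{D_q}(V_q,V_q)$, so (ii) follows from lemma \ref{morita} and (\ref{ext}).

For (iii), tensor the bimodule resolution $\mathsf P$ with $V_q$. This gives a free resolution $\mathsf R=D_q\ot K_\bullet\ot V_q$ of $V_q$, and $\Omega_{(k)}(A_q)=\Hom_{D_q}(\mathsf R,V_q)$ as complexes. Let $\mathsf R^0$ be the corresponding resolution on the body. By lemma \ref{morita}, $e\mathsf R$ is a projective resolution of $V_q^0$. The inclusion $eD_qe\ot eV_q\subset eD_q\ot V_q$ in degree zero therefore extends to a homotopy equivalence $\phi:\mathsf R^0\to e\mathsf R$. Since $G$ acts semisimply, $\phi$ can be chosen equivariant. The composite
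\[
\Hom_{D_q}(\mathsf R,V_q)\longrightarrow\Hom_{D_q^0}(e\mathsf R,V_q^0)\xrightarrow{\ \phi^*\ }\Hom_{D_q^0}(\mathsf R^0,V_q^0)
\]
is $f\mapsto efe$ in degree zero. In cohomology it is the map of Yoneda algebras induced by an equivalence of categories, hence an algebra isomorphism.

Lemma \ref{morita} also shows that $V_q$ is simple as an ungraded module, so $D_q\to A_q$ is onto by Burnside's theorem. Together with lemmas \ref{uniform} and \ref{jets}, this verifies definition \ref{family} with $\hbar_q=1/q$. Proposition \ref{limit} gives (iv).

Finally let $X=X_0$. Then $\cL$ is very ample, so $q_1=1$, and lemma \ref{morita} holds for all $q$ with $e=1$. One has $H^i(X,S(\cT))=0$ for $i>0$ \cite{Br}. Thus $\mathbf M^1=0$ and $\mathbf M^0/z\mathbf M^0=\Gamma(S(\cT))[\hbar]$, so that $\reg M^0(\tau)=\reg_{S(\fg)}\Gamma(S(\cT))$. With $\mathcal K=\ker(\fg\ot\cO_X\to\cT)$, the same vanishing and \cite[Theorem 5.1.2]{We} give
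\[
\Tor_i^{S(\fg)}\big(\C,\Gamma(S(\cT))\big)_{i+j}\cong H^j\big(X,\textstyle\bigwedge^{i+j}\mathcal K\big).
\]
This is zero for $j>\dim X$, which proves the last assertion.
\end{pf}

\section{Concluding Remarks}

The degree-three class found by Grosse and Reiter arises from discarding the 2-form dual to the Casimir relation. Once that form is kept, every truncated supersphere has the classical cohomology ring, in a way compatible with the body map and the graded-commutative limit. The same holds for all fuzzy supermanifolds of flag type at large level. Since $G/P$ has positive Euler characteristic, proposition \ref{unique}(i) shows that at large level this can only be achieved with forms of arbitrarily high degree.

Some questions remain. We have not determined the smallest admissible order $k$ for a general flag supermanifold, and uniqueness has been proved only for the sphere and the supersphere. Like the limit in \cite{GR1}, ours concerns polynomial objects and not their Fr\'echet completions. Finally, the construction needs some hypothesis on the body: a line bundle on a curve of genus at least two has only constant global differential operators, so that (\ref{first}) is zero. Fuzzy surfaces of higher genus will require a different source of 1-forms.

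\end{document}
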